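\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\EE}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\rr}{\mathrm r}
\newcommand{\bb}{\mathrm b}
\newcommand{\gr}{\mathrm g}
\newcommand{\tr}{\mathsf T}

\begin{document}

\title[Sharp thresholds under localised codegree conditions]{Sharp thresholds for tight Hamilton cycles under localised codegree conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

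\begin{abstract}
Call an $n$-vertex $3$-uniform hypergraph $d$-dense if every set $X$ of vertices and every set $P$ of pairs span at least $d|X||P|-o(n^3)$ edges. Ara\'ujo, Piga, and Schacht showed that for $d>1/4$ a minimum vertex degree of $\Omega(n^2)$ forces a tight Hamilton cycle. We determine, for every $d>0$, the asymptotically optimal minimum vertex degree and minimum codegree that force such a cycle. On $(0,1/4]$ the vertex degree threshold consists of four explicit pieces and tends to $1/2$ as $d\to0$, while the codegree threshold equals $1/4$ throughout. This solves a problem of those authors.

We also prove the extension of their theorem to $k$-uniform hypergraphs of density above $2^{1-k}$, which they proposed. It follows from a stronger result that is optimal for every $k\ge3$ and every density up to $2^{1-k}$.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Dirac~\cite{Dirac}, minimum degree $n/2$ forces a Hamilton cycle in a graph on $n\geq 3$ vertices. Much smaller degrees suffice if the edges are evenly spread. We study the corresponding trade-off between degrees and edge distribution in $k$-uniform hypergraphs, or \emph{$k$-graphs}, where $k\ge3$.

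A \emph{tight walk} in a $k$-graph $H$ is a sequence of vertices in which any $k$ consecutive ones form an edge. It is a \emph{tight path} if its vertices are distinct. Its first and its last $k-1$ vertices, in the order in which they appear, are its \emph{ends}. A \emph{tight Hamilton cycle} is a cyclic ordering of $V(H)$ in which any $k$ consecutive vertices form an edge. We write $\delta_j(H)$ for the least number of edges containing a set of $j$ vertices. In $3$-graphs, the asymptotically optimal conditions for a tight Hamilton cycle are $\delta_2(H)\ge(1/2+o(1))n$ and $\delta_1(H)\ge(5/9+o(1))\binom n2$, see~\cite{RRSz,RRRSS}.

We work with the following notion of density from~\cite{APS}.

\begin{dfn}\label{def:dense}
An $n$-vertex $3$-graph $H=(V,E)$ is \emph{$(\rho,d)$-dense} if for all $X\subseteq V$ and $P\subseteq V^2$ at least $d|X||P|-\rho n^3$ triples in $X\times P$ form edges.

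More generally, an $n$-vertex $k$-graph is \emph{$(\rho,d)$-dense} if the following holds for every $P\subseteq V^{k-1}$ and all sets $G_Q\subseteq V^Q$, where $Q$ ranges over the $(k-2)$-subsets of $[k]$ containing~$1$. If $K$ is the set of all $x\in V^k$ with $(x_2,\dots,x_k)\in P$ and $x|_Q\in G_Q$ for all such $Q$, then at least $d|K|-\rho n^k$ members of $K$ form edges.
\end{dfn}

For $k=3$ this \emph{localised codegree condition} lies between two other well-studied notions. The weaker one tests only triples of vertex sets. Under it, Lenz, Mubayi, and Mycroft~\cite{LMM} found loose Hamilton cycles whenever the density and the normalised minimum degree are positive. The stronger one tests two sets of pairs. Under it, the same is true for tight Hamilton cycles~\cite{AHL,GH,APS}. For Definition~\ref{def:dense}, the main theorem of Ara\'ujo, Piga, and Schacht~\cite{APS} gives a tight Hamilton cycle in every large $(\rho,1/4+\eps)$-dense $3$-graph with $\delta_1(H)\ge\eps\binom n2$, provided that $\rho$ is small. They asked which degrees are needed at smaller densities, and in particular as $d\to 0$ (see~\cite[Problem~8.2]{APS}).

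Recent progress concerns the weaker notion. Lin, Wang, and Zhou~\cite{LWZ} found its vertex degree threshold at densities above $1/3$. Chen, Han, and Liu~\cite{CHL} showed that codegree $(1/3+o(1))n$ suffices at every positive density, and that the vertex degree threshold tends to $5/9$ as the density tends to zero. Shu~\cite{Shu} determined the codegree threshold at every density. For $(\rho,d)$-dense $3$-graphs with $d\le1/4$, these results leave $5/9$ and $1/3$ as the best sufficient constants for the vertex degree and the codegree, respectively.

All our lower bounds come from one construction. For constant $q$ it is due to~\cite{APS}.

\begin{example}\label{ex}
Let $0<s\le1/2$ and let $U$ be a set of $n-2$ vertices. Colour each $(k-1)$-set $S\subseteq U$ independently, red with some probability $q(S)\in[s,1-s]$ and blue otherwise. Add two vertices $v_\rr$ and $v_\bb$. The edges are the $k$-subsets of $U$ all of whose $(k-1)$-subsets have the same colour, the sets $S\cup\{v_\rr\}$ with $S$ red, the sets $S\cup\{v_\bb\}$ with $S$ blue, and all $k$-sets containing both new vertices. With high probability this $k$-graph is $(o(1),s^{k-1})$-dense, and for large $n$ it has no tight Hamilton cycle (see Section~\ref{sec:lower}).
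\end{example}

We show that this example is optimal for $3$-graphs of every density $d\le 1/4$, once $q$ is chosen well. Put $s_0=(11-\sqrt{33})/22\approx0.239$. For $d\in(0,1]$ and $s=\sqrt d$ define
\[
f(d)=\begin{cases}
(1-s)/2 & \text{if } 0<s\le 1/11,\\
(5-11s+11s^2)/9 & \text{if } 1/11\le s\le s_0,\\
1/3 & \text{if } s_0\le s\le 1/3,\\
1-3s+3s^2 & \text{if } 1/3\le s\le 1/2,\\
0 & \text{if } s>1/2.
\end{cases}
\]

\begin{theorem}\label{thm:vertex}
For every $d\in(0,1]$ and $\alpha>f(d)$ there are $\rho>0$ and $n_0$ such that every $(\rho,d)$-dense $3$-graph $H$ on $n\ge n_0$ vertices with $\delta_1(H)\ge\alpha\binom n2$ has a tight Hamilton cycle. For $\alpha<f(d)$ this fails.
\end{theorem}

\begin{theorem}\label{thm:codegree}
For every $d\in(0,1]$ and $\alpha>1/4$ there are $\rho>0$ and $n_0$ such that every $(\rho,d)$-dense $3$-graph $H$ on $n\ge n_0$ vertices with $\delta_2(H)\ge\alpha n$ has a tight Hamilton cycle. For $d\le1/4$ and $\alpha<1/4$ this fails.
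\end{theorem}

The last line in the definition of $f$ is the theorem from~\cite{APS}. It also shows that any positive normalised codegree suffices for $d>1/4$. Thus both thresholds are now known for all $d$, and the two constants asked for in~\cite[Problem~8.2]{APS} are $1/2$ and $1/4$.

In~\cite[Section~8.2]{APS} it was suggested that, for every $k$, density above $2^{1-k}$ and $\delta_1(H)=\Omega(n^{k-1})$ force a tight Hamilton cycle. We prove more.

\begin{theorem}\label{thm:k}
For all $k\ge3$, $s\in(0,1/2]$, and $\eps>0$ there are $\rho>0$ and $n_0$ such that every $(\rho,s^{k-1})$-dense $k$-graph $H$ on $n\ge n_0$ vertices with
\[
\delta_1(H)\ge\eps\binom n{k-1}\qquad\text{and}\qquad e(H)\ge\big(s^k+(1-s)^k+\eps\big)\binom nk
\]
has a tight Hamilton cycle. For no $k$ and $s$ can the constant $s^k+(1-s)^k$ be lowered.
\end{theorem}

The case $s=1/2$ contains the suggested statement, since a $(\rho,2^{1-k}+2\eps)$-dense $k$-graph with $\rho\le\eps$ has at least $(2^{1-k}+\eps)\binom nk$ edges. Even for $k=3$ it strengthens the theorem from~\cite{APS}: localised density $1/4$ is enough, and only the total number of edges has to exceed this proportion by a margin.

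In Section~\ref{sec:method} we split the ordered $(k-1)$-tuples into finitely many classes and state a criterion for Hamiltonicity in terms of one class. We deduce it from three lemmas, which are proved in Sections~\ref{sec:cover}--\ref{sec:absorb} after the preparations in Section~\ref{sec:prelim}. Section~\ref{sec:one} contains the proofs of Theorems~\ref{thm:codegree} and~\ref{thm:k}, and Section~\ref{sec:vertex} the proof of Theorem~\ref{thm:vertex}. The optimality of all three theorems is checked in Section~\ref{sec:lower}, and Section~\ref{sec:remarks} discusses what remains open.

\section{Absorption Method}\label{sec:method}

If the positive part of one of our theorems fails, then for some fixed $k\ge 3$ and $d>0$ there is a sequence of $(1/m,d)$-dense counterexamples $H_m=(V_m,E_m)$ with $n=|V_m|\ge m$. We study the limit of such a sequence. Throughout, $E_m$ is identified with the set of ordered $k$-tuples that form edges.

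Fix a non-principal ultrafilter $\cU$ on $\mathbb N$. A statement holds for \emph{most} $m$ if the set of $m$ for which it holds is in $\cU$. Let $V$ be the ultraproduct of the sets $V_m$. The ultraproduct $S\subseteq V^j$ of sets $S_m\subseteq V_m^j$ is called \emph{internal}. The function $\mu(S)=\lim_{\cU}|S_m|/|V_m|^j$ extends to a probability measure on $V^j$, the Loeb measure. We use the following standard facts (see~\cite{ES}).
\begin{itemize}
\item Every measurable set differs from an internal set by a null set.
\item Permutations of coordinates and coordinate projections preserve $\mu$.
\item Fubini's theorem holds for bounded measurable functions on $V^j$, although the $\sigma$-algebra on $V^j$ is larger than the product $\sigma$-algebra.
\end{itemize}
Equalities, inclusions, and inequalities between measurable sets or functions are meant up to null sets. To show that an estimate holds for most $m$ and \emph{all} tuples or subsets of $V_m$, it suffices to prove it, with some room to spare, for all tuples or internal subsets of $V$. Indeed, a sequence of counterexamples would define a counterexample in $V$. We call this step \emph{transfer}.

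Let $E\subseteq V^k$ be the ultraproduct of the sets $E_m$. The \emph{link} of $v\in V$ is $L_v=\{y\in V^{k-1}\colon (v,y)\in E\}$. For measurable $A\subseteq V^{k-1}$ let
\[
N(A)=\big\{(x_2,\dots,x_k)\colon \mu\{x_1\colon (x_1,\dots,x_k)\in E,\ (x_1,\dots,x_{k-1})\in A\}>0\big\}.
\]
We call $A$ \emph{closed} if $N^k(A)=A$.

\begin{lemma}[Partition Lemma]\label{lem:partition}
Every measurable $A\subseteq V^{k-1}$ satisfies $A\subseteq N^k(A)$. Modulo null sets, the closed sets form a finite algebra, and $N$ permutes its atoms.
\end{lemma}

We call these atoms \emph{classes}. The next criterion reduces our theorems to finding a suitable class. It is similar in spirit to the Hamilton frameworks of Lang and Sanhueza-Matamala~\cite{LS}, on which it does not rely.

\begin{prop}\label{prop:criterion}
Suppose that there are $\lambda>0$ and a class $A$ with $N(A)=A$ such that $\mu(A\cap L_v)\ge\lambda$ for every $v\in V$. Then $H_m$ has a tight Hamilton cycle for most $m$.
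\end{prop}

The proof follows the Absorption Method of R\"odl, Ruci\'nski, and Szemer\'edi~\cite{RRSz}, arranged as in~\cite{APS}. For the rest of this section and in Sections~\ref{sec:cover}--\ref{sec:absorb}, fix $A$ and $\lambda$ as in the proposition. We may assume that $A$ is the ultraproduct of sets $A_m\subseteq V_m^{k-1}$.

\begin{dfn}
A tuple $a\in A_m$ is \emph{$\beta$-connectable} if $ab$ is a tight walk for at least $\beta n^{k-1}$ tuples $b\in A_m$, and $ba$ is a tight walk for at least $\beta n^{k-1}$ tuples $b\in A_m$. A tight path is \emph{$\beta$-connectable} if both its ends are.
\end{dfn}

\begin{lemma}[Almost Covering Lemma]\label{lem:cover}
For every $\nu>0$ there is $\beta>0$ such that, for most $m$ and every $U\subseteq V_m$, all but at most $\nu n$ vertices of $U$ can be covered by at most $1/\beta$ disjoint $\beta$-connectable paths inside $U$.
\end{lemma}

\begin{lemma}[Connecting Lemma]\label{lem:connect}
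For every $\beta>0$ there is $L\in\mathbb N$ such that the following holds for most $m$. For all $\beta$-connectable $a,b$ and every residue $r$ modulo $k$ there is a positive $\ell\le L$ with $\ell\equiv r$ such that $awb$ is a tight walk for at least $n^\ell/L$ sequences $w\in V_m^\ell$.
\end{lemma}

\begin{lemma}[Absorbing Path Lemma]\label{lem:absorb}
There are $\beta,\nu>0$ such that the following holds for most $m$. For every $R\subseteq V_m$ with $|R|\le2\nu n$ there is a $\beta$-connectable path $P_0$ avoiding $R$ with this property: whenever $U\subseteq V_m\setminus V(P_0)$ has at most $3\nu n$ vertices and $k$ divides $|U|$, some tight path with vertex set $V(P_0)\cup U$ has the same ends as $P_0$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
Take $\beta_1$ and $\nu$ from Lemma~\ref{lem:absorb}, then $\beta_2$ from Lemma~\ref{lem:cover} applied with $\nu$, and then $L$ from Lemma~\ref{lem:connect} applied with $\beta=\min\{\beta_1,\beta_2\}$. Let $m$ be large and such that all three conclusions hold.

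Put each vertex into a set $R$ independently with probability $\nu$. For given $a,b,r$, and $\ell$ as in Lemma~\ref{lem:connect}, one vertex lies in at most $\ell n^{\ell-1}$ of the connecting sequences $w$. By the bounded differences inequality and a union bound, we can therefore fix $R$ with $|R|\le2\nu n$ such that, for all $a,b,r$, at least $\nu^\ell n^\ell/(2L)$ of these sequences lie in $R$.

Take $P_0$ from Lemma~\ref{lem:absorb} and apply Lemma~\ref{lem:cover} to $V_m\setminus(R\cup V(P_0))$. This gives boundedly many disjoint $\beta$-connectable paths, including $P_0$. We join them cyclically through $R$. At each step only $O(n^{\ell-1})$ sequences repeat a vertex or meet an earlier connection, so this is possible. In the last step we choose the residue $r$ so that the number of uncovered vertices is divisible by $k$. There are at most $|R|+\nu n\le3\nu n$ of them, and $P_0$ absorbs them.
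\end{proof}

\section{Preliminary results and basic definitions}\label{sec:prelim}

For $x\in V^k$ and $i\in\mathbb Z/k\mathbb Z$ write $x^{(i)}=(x_{i+1},\dots,x_{i+k-1})$, with indices modulo $k$. Thus $x^{(i)}$ omits $x_i$, and $x^{(0)}=(x_1,\dots,x_{k-1})$. Let $\cF$ and $\cG$ be the $\sigma$-algebras on $V^{k-1}$ and on $V^k$, respectively, generated by the measurable sets that depend on at most $k-2$ coordinates. For measurable $A\subseteq V^{k-1}$ put
\[
p_A=\EE[\one_A\mid\cF].
\]
For $k=3$, both $\cF$ and $\cG$ are product $\sigma$-algebras, and $p_A$ is the (directed) graphon of $A$.

\begin{lemma}\label{lem:count}
For all measurable $A,A_0,\dots,A_{k-1}\subseteq V^{k-1}$ and every $j$ we have
\begin{align}
\EE\Big[\prod_i\one_{A_i}(x^{(i)})\Bigm|\cG\Big]&=\prod_i p_{A_i}(x^{(i)}),\label{eq:count}\\
\EE\big[\one_E(x)\one_A(x^{(j)})\bigm|\cG\big]&\ge d\,p_A(x^{(j)}).\label{eq:dense}
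\end{align}
\end{lemma}

\begin{proof}
Call an intersection of measurable sets that each depend on $k-2$ coordinates a \emph{cylinder}. Every member of $\cG$ can be approximated by finite disjoint unions of cylinders. So it suffices to compare integrals over a cylinder $K$.

For~\eqref{eq:count} we replace $\one_{A_i}$ by $p_{A_i}$ for one $i$ at a time. Once $x_i$ is fixed, $\one_K$ and all the other factors are $\cF$-measurable functions of $x^{(i)}$. Hence the replacement does not change the integral.

For~\eqref{eq:dense} we may assume by symmetry that $j=1$, and also that all sets involved are internal. The constraints of $K$ that do not involve $x_1$ can be merged with $A$ into one set $P$. Definition~\ref{def:dense} then gives $\int_K\one_E(x)\one_A(x^{(1)})\ge d\int_K\one_A(x^{(1)})$. The last integral equals $\int_Kp_A(x^{(1)})$ by~\eqref{eq:count}.
\end{proof}

By Fubini's theorem, $N(A)$ is the smallest set $B$ such that almost every $x\in E$ with $x^{(0)}\in A$ has $x^{(1)}\in B$. In particular, $N$ is monotone and commutes with countable unions. Since $E$ is invariant under cyclic shifts, for every $i$ we have
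\begin{equation}\label{eq:step}
x^{(i)}\in A\ \Longrightarrow\ x^{(i+1)}\in N(A)\qquad\text{for almost every }x\in E.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:partition}]
Applying~\eqref{eq:step} $k$ times shows that the set of $x\in E$ with $x^{(0)}\in A\setminus N^k(A)$ is null. By~\eqref{eq:dense} its measure is at least $d\mu(A\setminus N^k(A))$. Hence $A\subseteq N^k(A)$.

Let $A$ be closed. Then so are the sets $N^i(A)$, and they depend only on $i$ modulo $k$. Going once around an edge with~\eqref{eq:step}, we see that for almost every $x\in E$
\begin{equation}\label{eq:allnone}
x^{(i)}\in N^i(A)\quad\text{holds for all $i$ or for no $i$.}
\end{equation}
Applied to each of the closed sets $N^i(A)$, this gives $N(N^i(A)^c)\subseteq N^{i+1}(A)^c$. Thus $N^k(A^c)\subseteq A^c$, and $A^c$ is closed. The closed sets therefore form a $\sigma$-algebra, on which $N$ is an order-preserving bijection with inverse $N^{k-1}$.

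It remains to prove finiteness. For any measurable $B$, \eqref{eq:step} gives $\one_E(x)\one_B(x^{(0)})\le\prod_{i=0}^{k-1}\one_{N^i(B)}(x^{(i)})$. By Lemma~\ref{lem:count},
\begin{equation}\label{eq:basic}
d\,p_B(x^{(0)})\le p_B(x^{(0)})\prod_{i=1}^{k-1}p_{N^i(B)}(x^{(i)}).
\end{equation}
In particular, $p_B(x_1,\dots,x_{k-1})>0$ implies $p_{N(B)}(x_2,\dots,x_k)\ge d$ almost surely. We iterate this along $x_1,\dots,x_{2k-2}$. It follows that almost surely $p_B(x_1,\dots,x_{k-1})>0$ implies $p_{N^{k-1}(B)}(x_k,\dots,x_{2k-2})\ge d$. These two tuples share no coordinate, so $p_{N^{k-1}(B)}\ge d$ whenever $B$ is not null. Taking $B=N(A)$ yields
\begin{equation}\label{eq:everywhere}
p_A\ge d\qquad\text{for every non-null closed set }A.
\end{equation}
Thus non-null closed sets have measure at least $d$, and the algebra is finite.
\end{proof}

By~\eqref{eq:everywhere} we may cancel the first factor in~\eqref{eq:basic} when $B$ is closed and non-null. After a cyclic shift we obtain, for every non-null closed set $A$ and every $j$,
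\begin{equation}\label{eq:product}
\prod_{i\ne j}p_{N^i(A)}(x^{(i)})\ge d.
\end{equation}

For $k=3$ we also need the \emph{transpose} $A^\tr=\{(y,x)\colon(x,y)\in A\}$.

\begin{lemma}\label{lem:transpose}
If $k=3$ and $A$ is closed, then $A^\tr$ is closed and $N(A^\tr)=N^2(A)^\tr$. Hence $N$ and transposition define an action of the symmetric group $S_3$ on the classes.
\end{lemma}

\begin{proof}
Let $B$ be closed. Reading~\eqref{eq:allnone} along reversed edges gives $N(N(B)^\tr)\subseteq B^\tr$. Taking $B=N^2(A)$, $N(A)$, and $A$ in turn, we get $N^3(A^\tr)\subseteq A^\tr$. So $A^\tr$ is closed, and transposition permutes the classes. If $A$ is a class, the inclusion $N(A^\tr)\subseteq N^2(A)^\tr$ is between classes and is therefore an equality. The general case follows by taking unions.
\end{proof}

\section{Almost covering}\label{sec:cover}

We return to the class $A$ of Proposition~\ref{prop:criterion}. Let $E_A$ be the set of $x\in E$ with $x^{(i)}\in A$ for all~$i$. By~\eqref{eq:allnone}, \eqref{eq:dense}, and~\eqref{eq:everywhere}, every measurable $X\subseteq V$ satisfies
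\begin{equation}\label{eq:EA}
\mu(E_A\cap X^k)\ge d^2\mu(X)^k.
\end{equation}
Induction on $j$ and Fubini's theorem show that, for almost every $b\in V^{k-1}$, the tight walks with $j$ edges that start in a given set $B$ and end with $b$ have positive measure if and only if $b\in N^j(B)$. Consequently,
\begin{equation}\label{eq:walks}
\text{the tight walks with $j$ edges from $B$ to $B'$ are non-null}\iff\mu(N^j(B)\cap B')>0.
\end{equation}

Let $A^\beta$ be the ultraproduct of the sets of $\beta$-connectable tuples. We claim that
\begin{equation}\label{eq:connectable}
\mu(A\setminus A^\beta)\to0\qquad\text{as }\beta\to0.
\end{equation}
Let $Z$ be the set of $a\in A$ for which $\{b\in A\colon ab\text{ is a tight walk}\}$ is null. By~\eqref{eq:walks} the set $N^{k-1}(Z)\subseteq A$ is null, and hence so is $Z\subseteq N^k(Z)$. Also, since $A=N^{k-1}(A)$, for almost every $a\in A$ the set $\{b\in A\colon ba\text{ is a tight walk}\}$ is non-null. Every $a\in A$ for which both sets have measure greater than $\beta$ lies in $A^\beta$, and~\eqref{eq:connectable} follows.

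\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Put $c=d^2\nu^k/(2k^k)$ and choose $\beta\le c/(2k)$ with $k\mu(A\setminus A^\beta)\le d^2\nu^k/4$. By~\eqref{eq:EA} and transfer, the following holds for most $m$. For every $X\subseteq V_m$ with $|X|\ge\nu n$ there are at least $d^2\nu^kn^k/2$ tuples $x\in E_m\cap X^k$ such that all $x^{(i)}$ are $\beta$-connectable. By averaging, for some partition $X=X_1\cup\dots\cup X_k$ at least $cn^k$ of them lie in $X_1\times\dots\times X_k$.

As long as some $k-1$ vertices lie in a positive number, but fewer than $cn/(2k)$, of the remaining tuples, delete those tuples. At most $cn^k/2$ tuples are deleted in total. Start with a surviving tuple and extend it greedily, using surviving tuples and visiting $X_1,\dots,X_k$ cyclically. This gives a tight path in $X$ with at least $cn/(2k)\ge\beta n$ vertices. Its ends are of the form $x^{(i)}$ with $x$ a surviving tuple, so it is $\beta$-connectable. We remove such paths from $U$ until fewer than $\nu n$ vertices are left.
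\end{proof}

\section{Connecting Lemma}\label{sec:connect}

\begin{proof}[Proof of Lemma~\ref{lem:connect}]
Let $B,B'\subseteq A$ be non-null. For each $i\ge0$, the sets $N^{kj+i}(B)$ are non-null and increase with $j$. Their union is a closed subset of $A$, so it equals $A$. Hence $\mu(N^j(B)\cap B')>0$ for all large $j$. By~\eqref{eq:walks}, for all large $\ell$ the tight walks with $\ell$ vertices from $B$ to $B'$ have positive measure.

Suppose that the lemma fails for some $\beta$. Then for every $L$ its conclusion fails for most $m$. For each $m$ take the largest $L_m\le m$ for which it fails, if there is one, together with witnesses $a_m,b_m,r_m$. Then $L_m\to\infty$ along $\cU$. The witnesses define $a,b\in A^\beta$ and a residue $r$ such that $\{w\in V^\ell\colon awb\text{ is a tight walk}\}$ is null for every positive $\ell\equiv r$.

On the other hand, the sets
\[
B=\{y\in A\colon ay\text{ is a tight walk}\}\quad\text{and}\quad B'=\{y\in A\colon yb\text{ is a tight walk}\}
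\]
have measure at least $\beta$. For every tight walk $w$ from $B$ to $B'$, the sequence $awb$ is a tight walk. This contradicts the first paragraph.
\end{proof}

\section{Absorbing path}\label{sec:absorb}

We use the natural $k$-uniform version of the absorbers in~\cite{APS}. Those combine an idea from~\cite{RRRSS} with one of Polcyn and Reiher. Put $M=2k^2+k$.

\begin{dfn}
An \emph{absorber} for $(v_1,\dots,v_k)$ is an $M$-tuple $(x,y,z,a^1,b^1,\dots,a^k,b^k)$ of vertices, where $x,y,z$ are $k$-tuples and the $a^i,b^i$ are $(k-1)$-tuples, such that
\[
xz,\qquad xyz,\qquad a^iy_ib^i,\qquad a^iv_ib^i\qquad(i\in[k])
\]
are tight walks with both ends in $A$. The $k+1$ walks $xz$ and $a^iy_ib^i$ are its \emph{pieces}.
\end{dfn}

Replacing the pieces by $xyz$ and $a^iv_ib^i$ preserves all ends and adds exactly the vertices $v_1,\dots,v_k$.

To count absorbers we use the following consequence of Jensen's inequality, applied once in each coordinate (cf.~\cite{Erdos}). If $S\subseteq V^j$ is measurable, then the set of $(w_{i,h})_{i\in[j],h\in[t]}$ with $\prod_{i}\{w_{i,1},\dots,w_{i,t}\}\subseteq S$ has measure at least $\mu(S)^{t^j}$.

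\begin{proof}[Proof of Lemma~\ref{lem:absorb}]
Fix $v_1,\dots,v_k\in V$. By~\eqref{eq:EA}, the triples $(x,y,z)$ with $\prod_i\{x_i,y_i,z_i\}\subseteq E_A$ have measure at least $d^{2\cdot3^k}$. For each of them, $xz$ and $xyz$ are tight walks with ends in $A$.

By~\eqref{eq:dense} applied to $A\cap L_{v_i}$, almost every vertex $y_i$ satisfies $\mu(A\cap L_{v_i}\cap L_{y_i})\ge d\lambda$. For such $y_i$, the pairs $(a^i,b^i)$ with $\prod_j\{a^i_j,b^i_j\}\subseteq A\cap L_{v_i}\cap L_{y_i}$ have measure at least $(d\lambda)^{2^{k-1}}$. For each of them, $a^iy_ib^i$ and $a^iv_ib^i$ are tight walks with ends in $A$. So the absorbers for $(v_1,\dots,v_k)$ have measure at least
\[
4\xi:=d^{2\cdot3^k}(d\lambda)^{k2^{k-1}}.
\]

By~\eqref{eq:connectable}, choose $\beta$ with $2(k+1)\mu(A\setminus A^\beta)\le\xi$. Call an absorber in $H_m$ \emph{good} if its vertices are distinct and its pieces are $\beta$-connectable. By transfer, for most $m$ every $k$-tuple has at least $2\xi n^M$ good absorbers. Let $L$ be given by Lemma~\ref{lem:connect} for this $\beta$. Choose $\gamma$ small in terms of $k,\xi,L$, and then $\nu$ small in terms of $\gamma$ and these constants.

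Let $R$ be given. Every $k$-tuple has at least $(2\xi-2M\nu)n^M\ge\frac32\xi n^M$ good absorbers avoiding $R$. Choose $\lfloor\gamma n\rfloor$ members of $V_m^M$ independently and uniformly. By Chernoff's inequality, with high probability they include at least $\xi\gamma n$ such absorbers for every $k$-tuple. By Markov's inequality, with probability at least $1/2$ at most $M^2\gamma^2n$ pairs of them intersect. Fix a choice with both properties. Discard both members of every intersecting pair, every tuple that meets $R$, and every tuple that is not a good absorber for any $k$-tuple. We are left with disjoint absorbers, at least $\xi\gamma n/2$ for each $k$-tuple.

We join their pieces, one after another, into a path $P_0$ by means of Lemma~\ref{lem:connect}. Each connection must avoid $R$, the absorbers, and the earlier connections. These contain at most
\[
2\nu n+\gamma\big(M+(k+1)L\big)n\le n/(2L^2)
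\]
vertices, which rule out at most $n^\ell/(2L)$ connecting sequences. Only $O(n^{\ell-1})$ further sequences repeat a vertex. So every connection can be made, and $P_0$ is $\beta$-connectable.

Finally, split a given set $U$ into $k$-tuples. There are at most $3\nu n\le\xi\gamma n/2$ of them, so we can assign a different absorber to each and perform all the replacements.
\end{proof}

\section{Proofs of Theorems~\ref{thm:codegree} and~\ref{thm:k}}\label{sec:one}

In both cases we take a sequence of counterexamples as in Section~\ref{sec:method} and show that $V^{k-1}$ is the only class. The degree assumptions bound $\mu(L_v)$ away from zero, uniformly in $v\in V$. Proposition~\ref{prop:criterion} then gives a contradiction.

\begin{proof}[Proof of Theorem~\ref{thm:k}]
Here $d=s^{k-1}$ and $\mu(E)>s^k+(1-s)^k$. For a class $A$ and $x\in V^k$ put
\[
a_A(x)=\Big(\prod_{i=0}^{k-1}p_{N^i(A)}(x^{(i)})\Big)^{1/k}.
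\]
Multiplying the $k$ inequalities~\eqref{eq:product} gives $a_A\ge s$. Since $N$ permutes the classes, the AM--GM inequality gives
\[
\sum_Aa_A(x)\le\frac1k\sum_{i=0}^{k-1}\sum_Ap_{N^i(A)}(x^{(i)})=1.
\]
Suppose that there are at least two classes, and let $B$ be one of them. Then $s\le a_B\le1-s$, so by convexity
\[
\sum_Aa_A^k\le a_B^k+(1-a_B)^k\le s^k+(1-s)^k.
\]
But~\eqref{eq:allnone} and~\eqref{eq:count} show that $\mu(E)\le\int\sum_Aa_A^k$, a contradiction.
\end{proof}

The next proof ends with an inequality for two colours. A related two-colour lemma with the same constant $1/4$ appears in~\cite{LWZ}.

\begin{proof}[Proof of Theorem~\ref{thm:codegree}]
Let $A$ be a class. By the codegree assumption and~\eqref{eq:allnone}, almost every $(x,y)\in A$ satisfies $\int\one_{N(A)}(y,z)\one_{N^2(A)}(z,x)\,dz\ge\alpha$. Multiply by $\one_A(x,y)$, integrate against non-negative $\cF$-measurable functions of $(x,y)$, and apply~\eqref{eq:count}. Since $p_A>0$, we obtain
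\begin{equation}\label{eq:codeg}
\int p_{N(A)}(y,z)\,p_{N^2(A)}(z,x)\,dz\ge\alpha\qquad\text{for almost all }(x,y)\in V^2.
\end{equation}

For a class $B$ put $h_B(z)=\int p_B(z,x)\,dx$. Integrating~\eqref{eq:codeg} gives $\int h_{N(A)^\tr}\,h_{N^2(A)}\ge\alpha>1/4$. Distinct classes $B,B'$ satisfy $h_B+h_{B'}\le1$, and hence $h_Bh_{B'}\le1/4$. So $N(A)^\tr=N^2(A)$ for every class $A$. This means that transposition and $N$ are the same permutation of the classes. Its order divides both $2$ and $3$, so it is the identity.

Suppose that $A\ne A'$ are classes. Put $w=2p_A-1$ and $g(x)=\int w(x,z)\,dz$. The function $w$ is symmetric, and $2p_{A'}\le1-w$. Thus~\eqref{eq:codeg} for $A$ and for $A'$ gives $\int(1\pm w(x,z))(1\pm w(y,z))\,dz\ge4\alpha$ for either sign. As $|g|\le1$, it follows that
\begin{align*}
4\alpha&\le1-|g(x)+g(y)|+\int w(x,z)w(y,z)\,dz\\
&\le1-\frac{(g(x)+g(y))^2}2+\int w(x,z)w(y,z)\,dz.
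\end{align*}
Integrating over $x$ and $y$ yields $4\alpha\le1-\int g^2-(\int g)^2+\int g^2\le1$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:vertex}}\label{sec:vertex}

Under the assumptions of Theorem~\ref{thm:vertex} there may be many classes. We shall find one that is fixed by $N$ and that, together with its transpose, is too large to be missed by any link. Colouring pairs by their tight components is also the starting point of~\cite{LWZ,Shu}. The labels $0,+,-$ below are those used by Kam\v cev, Letzter, and Pokrovskiy~\cite{KLP} for $3$-graphs in which all tight cycles have length divisible by three. The description by a group action is developed by Sankar~\cite{Sankar}.

\subsection{Labelled triangles}
We consider three sets $\Lambda$ of labels:
\[
\{\rr,\bb\},\qquad\{\rr,\bb,\gr\},\qquad\{0,+,-,\bb\}.
\]
The labels $\rr,\bb,\gr$ (red, blue, green) are called \emph{colours}. The permutation $\sigma$ fixes the colours and maps $0\mapsto+\mapsto-\mapsto0$. The involution $*$ exchanges $+$ and $-$ and fixes the other labels.

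A \emph{labelling} of a probability space $W$ is a family $p=(p_\lambda)_{\lambda\in\Lambda}$ of product-measurable functions $W^2\to[0,1]$ with $\sum_\lambda p_\lambda=1$ and $p_\lambda(y,x)=p_{\lambda^*}(x,y)$. Put $e_\lambda=\iint p_\lambda$ and
\[
t_p(x)=\sum_{\lambda}\iint p_\lambda(x,y)\,p_{\sigma\lambda}(y,z)\,p_{\sigma^2\lambda}(z,x)\,dy\,dz,\qquad\tau(p)=\operatorname*{ess\,inf}_x t_p(x).
\]
If all labels are colours, then $t_p(x)$ is the density of monochromatic triangles at $x$.

\begin{lemma}\label{lem:labels}
Let $p$ be a labelling.
\begin{enumerate}
\item[(a)] If $\Lambda=\{\rr,\bb\}$ and $\beta=\min\{e_\rr,e_\bb\}$, then $\tau(p)\le1-\beta$ and $\tau(p)\le\max\{5/9,\,1-3\beta+3\beta^2\}$.
\item[(b)] If $\Lambda=\{\rr,\bb,\gr\}$, then $\tau(p)\le\max\{1/2,e_\rr,e_\bb,e_\gr\}$.
\item[(c)] If $\Lambda=\{0,+,-,\bb\}$, then $\tau(p)\le\max\{1/2,e_\bb\}$.
\end{enumerate}
\end{lemma}

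\begin{proof}
Sample many independent points of $W$, label their pairs independently according to $p$, and make the diagonal pairs blue. By the bounded differences inequality, with high probability each $e_\lambda$ changes by $o(1)$, and at every sampled point the new value of $t$ is at least $\tau(p)-o(1)$. Our bounds are continuous in the $e_\lambda$. So we may assume that $W$ is finite with the uniform measure and that every ordered pair has a single label.

In this proof $|\cdot|$ denotes normalised size. Let $\Gamma_\lambda(x)$ be the set of $y$ such that $(x,y)$ has label $\lambda$, and put $\deg_\lambda(x)=|\Gamma_\lambda(x)|$. Let $e_\lambda(X,Y)$ be the normalised number of pairs in $X\times Y$ with label $\lambda$. Write $e_\lambda(X)=e_\lambda(X,X)$ and $t=t_p$. In cases (a) and (b), for every vertex $x$ and colour $c$, the set $M=W\setminus\Gamma_c(x)$ satisfies
\begin{equation}\label{eq:t}
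t(x)\le e_c(\Gamma_c(x))+|M|^2-e_c(M)=e_c+|M|^2-2e_c(M,W).
\end{equation}

\smallskip
\emph{Part (a).} Choose $x$ and $c$ with $\deg_c(x)$ maximal. Then every vertex has degree at least $|M|$ in both colours. So $e_c(M,W)\ge|M|^2$, and~\eqref{eq:t} gives $t(x)\le e_c\le1-\beta$.

For the second bound we may thus assume that $\beta=e_\rr\le4/9$. Let $x$ have the largest red degree, say $\Delta\ge\beta$, and put $z=\sqrt\beta$. If $\Delta\ge z$, then $t(x)\le\beta+(1-\Delta)^2\le1-2z+2z^2$. Otherwise we apply~\eqref{eq:t} with $c=\bb$. Here $|M|=\Delta$ and $e_\bb(M,W)\ge\Delta(1-\Delta)$, so $t(x)\le1-\beta-2\Delta+3\Delta^2$. This is convex in $\Delta\in[\beta,z]$. In either case we get
\[
t(x)\le\max\{1-3\beta+3\beta^2,\ 1-2z+2z^2\}.
\]
For $1/3\le z\le2/3$ the second term is at most $5/9$. For $z\le1/3$ the first term exceeds the second by $z(2-5z+3z^3)\ge0$.

\smallskip
\emph{Part (b).} Suppose that $t(x)>\max\{1/2,e_\rr,e_\bb,e_\gr\}$ for all $x$. Since $t(x)\le\sum_c\deg_c(x)^2\le\max_c\deg_c(x)$, every $x$ has a \emph{dominant} colour $c$ with $\deg_c(x)>1/2$. For this colour put $D(x)=\Gamma_c(x)$ and $M(x)=W\setminus D(x)$.

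Assume first that there are vertices $x_1,x_2,x_3$ with three different dominant colours. Write $D_i=D(x_i)$ and $|D_i|=1/2+u_i$, where $u_1\ge u_2\geq u_3>0$. Let $Z_i$ be the set of pairs in $D_i^2$ that do not have the dominant colour of $x_i$. By~\eqref{eq:t},
\[
|Z_i|<|D_i|^2+(1-|D_i|)^2-1/2=2u_i^2.
\]
A pair that lies in $j\geq 1$ of the sets $D_i^2$ lies in at least $j-1$ of the sets $Z_i$. Therefore
\[
\sum_i|Z_i|\ge|D_1\cap D_2|^2+|D_1\cap D_3|^2\ge(u_1+u_2)^2+(u_1+u_3)^2\ge2\sum_iu_i^2,
\]
a contradiction.

We may thus assume that green is never dominant and that red is dominant for some vertex. If $c$ is dominant for a vertex $v$, then~\eqref{eq:t} and $t(v)>e_c$ give $e_c(M(v),W)<|M(v)|^2/2$. Hence
\begin{equation}\label{eq:mindeg}
\min_{w\in W}\deg_c(w)<|M(v)|/2<1/4.
\end{equation}
Let $y$ have the smallest red degree and $x$ the smallest blue degree. By~\eqref{eq:mindeg}, blue is dominant for $y$, and then red is dominant for $x$. Put $\xi=|M(x)|$, $\eta=|M(y)|$, and $\iota=|M(x)\cap M(y)|$. Using~\eqref{eq:mindeg} again, we have $\deg_\rr(y)<\xi/2$ and $\deg_\bb(x)<\eta/2$.

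A pair that forms a monochromatic triangle with both $x$ and $y$ lies inside $\Gamma_c(x)\cap\Gamma_c(y)$ for some colour $c$. For red, blue, and green, these sets have size at most $\min\{\eta-\iota,\xi/2\}$, $\min\{\xi-\iota,\eta/2\}$, and $\iota$, respectively. On the other hand, a pair forms a monochromatic triangle with neither $x$ nor $y$ if it joins $M(x)\setminus M(y)$ to $M(y)\setminus M(x)$, or $M(x)\cap M(y)$ to $D(x)\cap D(y)$. Thus
\begin{align*}
t(x)+t(y)-1&\le\frac{(\eta-\iota)\xi}2+\frac{(\xi-\iota)\eta}2+\iota^2-2(\xi-\iota)(\eta-\iota)-2\iota(1-\xi-\eta+\iota)\\
&=-\xi\eta-3\iota^2+\iota\big(\tfrac72(\xi+\eta)-2\big).
\end{align*}
From $(1-2\xi)(1-2\eta)\ge0$ and $\xi\eta\le1/4$ we get
\[
\tfrac72(\xi+\eta)-2\le7\xi\eta-\tfrac14\le6\xi\eta\le3\sqrt{\xi\eta}.
\]
So $t(x)+t(y)-1\le-\xi\eta+3\iota\sqrt{\xi\eta}-3\iota^2\le0$, again a contradiction.

\smallskip
\emph{Part (c).} Suppose that $t(x)>1/2$ for all $x$. The definition of $t$ gives
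\[
t(x)\le\deg_\bb(x)^2+e_0(\Gamma_-(x))+2\deg_0(x)\deg_+(x).
\]
The last term is at most $(\deg_0(x)+\deg_+(x))/2$. So if $\deg_\bb(x)$ and $\deg_-(x)$ were both at most $1/2$, we would have $t(x)\le1/2$. Hence at every vertex one of them exceeds $1/2$, and in particular $\deg_0<1/2$ everywhere. It follows that $e_0(\Gamma_-(x))\le\deg_-(x)/2$ for all $x$, and the same estimate now forces $\deg_\bb(x)>1/2$. Therefore $t(x)\le\deg_\bb(x)^2+(1-\deg_\bb(x))^2\le\deg_\bb(x)$ for all $x$. Averaging gives $\tau(p)\le e_\bb$.
\end{proof}

Our labellings will be bounded away from zero, and we shall subtract this lower bound before applying Lemma~\ref{lem:labels}. For two colours the effect is exact. Put $u=1-2s$, and suppose that $p_c=s+uP_c$ for $c\in\{\rr,\bb\}$, where $P$ is another labelling. The identity $\prod_{i=1}^3(\frac12+a_i)+\prod_{i=1}^3(\frac12-a_i)=\frac14+a_1a_2+a_1a_3+a_2a_3$ shows that
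\begin{equation}\label{eq:scale}
t_p-\tfrac14=u^2\big(t_P-\tfrac14\big).
\end{equation}

\subsection{Finding a large class}

\begin{proof}[Proof of Theorem~\ref{thm:vertex}]
Let $s=\sqrt d$. For $s\ge1/3$ the assertion follows from Theorem~\ref{thm:k}, because $1-3s+3s^2=s^3+(1-s)^3$. (For $s>1/2$ we apply that theorem with $1/2$ in place of $s$.) So assume that $s<1/3$. Then
\[
f:=f(d)=\max\Big\{\frac13,\ \min\Big\{\frac{1-s}2,\ \frac{5-11s+11s^2}9\Big\}\Big\}.
\]
Since $(5-11s+11s^2)/9=\frac12-s+s^2+(1-2s)^2/18$, we have
\begin{equation}\label{eq:fbounds}
\tfrac12-s+s^2\le f\le\tfrac12(1-s)<\tfrac12.
\end{equation}
Take a sequence of counterexamples as in Section~\ref{sec:method}. Then $\mu(L_v)\ge\alpha>f$ for all $v\in V$.

A \emph{component} is the union of the classes in one orbit of the action in Lemma~\ref{lem:transpose}. There are two kinds.
\begin{itemize}
\item If $N$ fixes a class $A$ of the orbit, then the component is $A\cup A^\tr$. We call it \emph{aperiodic}.
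\item Otherwise we call the component $C$ \emph{periodic}. The stabilisers then have order at most two. All involutions in $S_3$ are conjugate, so the orbit contains a class $A$ whose stabiliser is trivial or generated by transposition. The sets $C_0=A\cup A^\tr$, $C_+=N(C_0)$, and $C_-=N^2(C_0)=C_+^\tr$ partition $C$.
\end{itemize}
Suppose that an aperiodic component $A\cup A^\tr$ has measure at least $1-f$. As links are symmetric, $\mu(A\cap L_v)\ge(\alpha-f)/2$ for every $v$, and Proposition~\ref{prop:criterion} gives a contradiction. So every component of measure at least $1-f$ is periodic.

We need two further observations. First, let $C=C^\tr$ be closed and non-null. Then~\eqref{eq:product} and Lemma~\ref{lem:transpose} give $p_{N(C)}(y,z)\,p_{N(C)}(x,z)\ge s^2$ for almost all $x,y,z$. By Fubini's theorem, $p_{N(C)}\ge s$. Consequently,
\begin{equation}\label{eq:s}
p_B\ge s\quad\text{if $B$ is a non-empty union of components, or one of the sets $C_+$, $C_-$.}
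\end{equation}
Second, let $(C_\lambda)_{\lambda\in\Lambda}$ be a partition of $V^2$ into closed sets with $N(C_\lambda)=C_{\sigma\lambda}$ and $C_\lambda^\tr=C_{\lambda^*}$. Then $p=(p_{C_\lambda})$ is a labelling of $V$. By~\eqref{eq:allnone} and~\eqref{eq:count} we have $t_p(v)\ge\mu(L_v)$ for almost all $v$. Hence
\begin{equation}\label{eq:tau}
\tau(p)>f.
\end{equation}

\smallskip
\emph{Step 1: no union of components has measure strictly between $f$ and $1-f$.}
Otherwise colour such a union red and its complement blue, and let $p$ be the resulting labelling. We may assume that the red measure $b$ satisfies $f<b\le1/2$. By~\eqref{eq:s} we can write $p_c=s+uP_c$, where $u=1-2s$ and $P$ is a labelling. Its red density $\beta\le1/2$ is given by $\frac12-b=u(\frac12-\beta)$.

If $\tau(P)\le1-3\beta+3\beta^2=\frac14+3(\frac12-\beta)^2$, then~\eqref{eq:scale} gives $\tau(p)\le\frac14+3(\frac12-b)^2$. As $b>1/3$, this is less than $1/3$, contrary to~\eqref{eq:tau}. So Lemma~\ref{lem:labels}(a) gives $\tau(P)\le5/9$ and $\tau(P)\le1-\beta$. By~\eqref{eq:scale},
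\[
\tau(p)\le\frac14+\frac{11}{36}u^2=\frac{5-11s+11s^2}9\qquad\text{and}\qquad\tau(p)+ub\le\frac{(1+u)^2}4.
\]
The second inequality implies $\min\{\tau(p),b\}\le(1+u)/4=(1-s)/2$. Together they give $\min\{\tau(p),b\}\le f$, a contradiction.

\smallskip
\emph{Step 2: choosing a labelling.}
Suppose first that every component has measure at most $f$. Since $f<1/2$, there are at least three components. As long as there are at least four sets, merge the two smallest. Their union has measure at most $1/2$, and hence at most $f$ by Step~1. We end with three sets, which we colour red, blue, and green. In this case put $\Lambda'=\{\rr,\bb,\gr\}$.

Otherwise, by Step~1, some component $C$ has measure at least $1-f$, and it is periodic. We use the sets $C_0,C_+,C_-$ and $C_\bb=V^2\setminus C$. Put $\Lambda'=\{+,-,\bb\}$ if $C_\bb$ is non-null, and $\Lambda'=\{+,-\}$ if it is null.

In both cases we obtain a labelling $p$ in which every colour has density at most $f$. By~\eqref{eq:s} we have $p_\lambda\ge s$ for all $\lambda\in\Lambda'$.

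\smallskip
\emph{Step 3: the contradiction.}
Put $j=|\Lambda'|\in\{2,3\}$ and $w=1-js>0$. Define a labelling $P$ by
\[
p_\lambda=s\,\one_{\lambda\in\Lambda'}+wP_\lambda.
\]
If $j=2$, the only colour has density zero in $P$. If $j=3$, each colour has density at most $(f-s)/(1-3s)\le1/2$ in $P$, by~\eqref{eq:fbounds}. So Lemma~\ref{lem:labels}(b) or~(c) gives $\tau(P)\le1/2$.

Now expand $t_p(x)$. The terms with three factors from $P$ give $w^3t_P(x)$. Those with one such factor give at most $3s^2w$, and those with none give at most $js^3$. To bound the remaining terms, choose $y,z$ at random and label $(x,y)$, $(y,z)$, $(z,x)$ independently according to $P$, say by $\lambda_1,\lambda_2,\lambda_3$. These terms sum to at most $sw^2$ times the expected number of true equations among
\[
\lambda_2=\sigma\lambda_1,\qquad\lambda_3=\sigma\lambda_2,\qquad\lambda_1=\sigma\lambda_3.
\]
Any two of the equations imply the third, and all three hold with probability $t_P(x)$. So the expectation is at most $1+2t_P(x)$. It follows that
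\[
\tau(p)\le\frac{w^3}2+2sw^2+3s^2w+js^3=
\begin{cases}
\frac12-s+s^2&\text{if }j=2,\\[2pt]
\frac12-\frac52s+\frac92s^2-\frac32s^3&\text{if }j=3.
\end{cases}
\]
As $s<1/3$, the second expression is at most $\frac12-s$. Hence $\tau(p)\le f$ by~\eqref{eq:fbounds}, which contradicts~\eqref{eq:tau}.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Let $H$ be the $k$-graph of Example~\ref{ex} with $n$ large. In a tight Hamilton cycle, the longer of the two arcs between $v_\rr$ and $v_\bb$ would be a tight path in $U$ with one red end and one blue end. But all sets of $k-1$ consecutive vertices on a tight path in $U$ have the same colour. So $H$ has no such cycle.

Next we check the density, with $d=s^{k-1}$ and any fixed $\rho>0$. Fix sets $G_Q$ as in Definition~\ref{def:dense}. For $y\in V(H)^{k-1}$ let $X_y$ be the set of vertices $v$ such that $(v,y)$ satisfies all the constraints $G_Q$. Put
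\[
\Phi=\sum_y\max\big\{0,\ d|X_y|-|\{v\in X_y\colon(v,y)\text{ forms an edge}\}|\big\}.
\]
If $\Phi\le\rho n^k$, then the required inequality holds for these $G_Q$ and every $P$. Let $y$ consist of distinct vertices of $U$, and condition on its colour. The other vertices of $U$ then extend $y$ to an edge independently, each with probability at least $d$. So the term of $y$ has expectation $O(\sqrt n)$, and $\EE\Phi=O(n^{k-1/2})$. Recolouring one $(k-1)$-set changes $\Phi$ by $O(n)$. By the bounded differences inequality, $\Phi>\rho n^k$ has probability $\exp(-\Omega(n^{k-1}))$. There are only $\exp(O(n^{k-2}))$ choices of the sets $G_Q$, so with high probability $H$ is $(\rho,d)$-dense.

The same inequality shows that with high probability all vertex degrees are within $o(n^{k-1})$ of their expectations. It remains to choose $q$.

\subsection*{Constant probabilities}
For $q\equiv s$ we get
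\begin{equation}\label{eq:constant}
\frac{e(H)}{\binom nk}=s^k+(1-s)^k+o(1)\quad\text{and}\quad\frac{\delta_1(H)}{\binom n{k-1}}=\min\{s,\ s^k+(1-s)^k\}+o(1).
\end{equation}
This proves the optimality of Theorem~\ref{thm:k}. For $k=3$ it proves the optimality of Theorem~\ref{thm:vertex} when $1/3\le s\le1/2$. The choice $q\equiv1/3$ does so for $s_0\le s\le1/3$. For $k=3$ and $q\equiv1/2$, Chernoff's inequality gives $\delta_2(H)=(1/4+o(1))n$, so Theorem~\ref{thm:codegree} is optimal as well.

\subsection*{A planted clique}
Let $k=3$, $s\le s_0$, and $u=1-2s$. Choose $Z\subseteq U$ with $|Z|=\lfloor zn\rfloor$, where $2/3\le z\le1/\sqrt2$. Put $q=1-s$ on the pairs inside $Z$ and $q=s$ on all other pairs. (For $s=0$ and $z=2/3$, the $3$-graph on $U$ would be one of the extremal examples in~\cite{RRRSS}.)

Up to $o(1)$, the normalised degree of $v_\rr$ is $s+uz^2\le1/2$, and that of $v_\bb$ is at least $1/2$. By~\eqref{eq:scale}, a vertex of $U$ has normalised degree $\frac14+u^2(t-\frac14)$, where $t=z^2+(1-z)^2$ on $Z$ and $t=1-z^2$ outside $Z$. As $z\ge2/3$, the second value is at most the first. Thus
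\[
\frac{\delta_1(H)}{\binom n2}=\min\Big\{s+uz^2,\ \frac14+u^2\Big(\frac34-z^2\Big)\Big\}+o(1).
\]
If $s\le1/11$, take $z^2=(1-3s)/(2-4s)\in[4/9,1/2]$. Then both terms equal $(1-s)/2$. If $1/11\le s\le s_0$, take $z=2/3$. Then the second term is $(5-11s+11s^2)/9\le5/11$, and the first is $(4+s)/9\ge5/11$. In both cases $\delta_1(H)=(f(d)+o(1))\binom n2$. This completes the proof of Theorem~\ref{thm:vertex}.

\section{Concluding remarks}\label{sec:remarks}

Allsop, Lamaison, Lang, and Rathke~\cite{ALLR} showed that $1/2$ is the vertex degree threshold for a spanning tight component in general $3$-graphs. By Theorem~\ref{thm:vertex}, an arbitrarily small localised density brings the threshold for a tight Hamilton cycle from $5/9$ to below this value. In contrast, under the weaker notion of density the threshold tends to $5/9$ as the density tends to zero~\cite{CHL}.

Let $s_k$ be the solution of $s=s^k+(1-s)^k$ in $(0,1/2)$. Theorem~\ref{thm:k} and~\eqref{eq:constant} show that, for every $k\ge3$ and $s_k\le s\le1/2$, the vertex degree threshold at density $s^{k-1}$ is exactly $s^k+(1-s)^k$. Above density $2^{1-k}$ it is zero. For $k\ge4$ we have not determined the remaining range, nor the thresholds for larger sets of vertices.

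\begin{problem}
For $k\ge4$, find the vertex degree threshold for tight Hamilton cycles in $(\rho,d)$-dense $k$-graphs with $d<s_k^{k-1}$, and the codegree threshold for $d<2^{1-k}$.
\end{problem}

Lemma~\ref{lem:partition} and Proposition~\ref{prop:criterion} hold for all $k\geq 3$ and all $d>0$. Upper bounds would therefore follow from suitable analogues of Lemma~\ref{lem:labels} for labelled $(k-1)$-tuples. Finally, since we pass to a limit, our proofs give no explicit values for $\rho$ and $n_0$.

\end{document}
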